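\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\tok}{\xrightarrow{\,k\,}}
\newcommand{\T}{{\mathsf{T}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title[Dense free subgroups of Lie groups]{A short proof of the
Breuillard--Gelander theorem on dense free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Breuillard and
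Gelander that every dense subgroup of a connected semisimple real Lie group
has a dense free subgroup of rank two. The free generators come from a single
matrix: a non-zero limit of least rank of rescaled elements which tend to the
identity in the Lie group. No proximal elements, exterior powers, Cartan
decomposition or algebraic groups are needed. The same argument gives the
versions of the theorem for topologically perfect and for non-solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the following theorem of Breuillard and
Gelander \cite{BG}:

\begin{thm}\label{th1}
Every dense subgroup $\Gamma$ of a connected semisimple real Lie group
$G\neq\{1\}$ contains a pair of elements which freely generate a dense
subgroup of $G$.
\end{thm}

With little extra work we also recover their two generalizations of it. A
group $G$ is \emph{topologically perfect} if $[G,G]$ is dense in $G$.

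\begin{thm}\label{th2}
Suppose that $G\neq\{1\}$ is a connected, topologically perfect real Lie group
whose Lie algebra can be generated by $l$ elements. Then every dense subgroup
of $G$ has a free subgroup of rank $l$ which is dense in $G$.
\end{thm}

\begin{thm}\label{th3}
Suppose that $G$ is a connected non-solvable real Lie group, and put
$d=\dim G$. Then every finitely generated dense subgroup of $G$ has a free
subgroup of rank $2d$ which is dense in $G$.
\end{thm}

Theorem \ref{th1} settled a question of Carri\`ere and Ghys \cite{CG}. By
their work it implies the Connes--Sullivan conjecture on amenable actions,
which Zimmer \cite{Zim} had established by other means.

The free subgroups of Tits \cite{T} are generated by high powers, whose
position in $G$ one cannot control. Breuillard and Gelander start instead from
an open set of pairs which generate dense subgroups, and perturb such a pair
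inside $\Gamma$ until it plays ping-pong over some local field. We keep this
plan and simplify the perturbation, which takes up most of \cite{BG}. There
$\Gamma$ is deformed into a group defined over a number field, proximal
elements are found in an irreducible component of an exterior power, and their
dynamics is controlled by separating sets and by estimates on the Cartan
decomposition (completed in \cite{BG3}). In the more general paper \cite{BG2},
the deformation is replaced by a lemma on finitely generated rings, proved
using Noether normalization and an inequality of P\'olya.

Our proof uses none of these steps. We work throughout in one irreducible
orthogonal representation $\rho$, a quotient of the complexified adjoint
representation, and rely on two observations. First, traces and the
connectedness of $G$ give a local field in which $\rho(\gamma_n)$ is
unbounded, for some sequence $\gamma_n\in\Gamma$ tending to $1$ in $G$.
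Second, let $P$ have least rank among the non-zero limits of scalar multiples
of $\rho(\gamma_n)$, over all sequences $\gamma_n\to1$. For every
$g\in\Gamma$, the commutators $[\gamma_n,g]$ also tend to $1$, so the matrix
$P\rho(g)P^\T$ either vanishes or has the same rank as $P$. The general
position needed for ping-pong thus reduces to the non-vanishing of a matrix,
and this follows from irreducibility.

Several ingredients are borrowed. Changing the absolute value and playing
ping-pong on a projective space are ideas of Tits \cite{T}, and the distinction
between integral and non-integral traces is familiar from the work of Bass
\cite{Bass}. Limits of rescaled matrices are Furstenberg's quasi-projective
transformations, used by Goldsheid--Margulis \cite{GM} and
Abels--Margulis--Soifer \cite{AMS}. Their least rank, taken over a whole
semigroup, is the proximal dimension of \cite{BQ}. Wright's account of the
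Tits alternative \cite{W}, which follows Dixon, multiplies such limits. He
also remarks that attracting subspaces need not be lines, although he passes
to an exterior power to put them in general position. What appears to be new
here is the use of least rank among sequences tending to the identity, together
with the short route to the local field. We do not recover the result of
\cite{BG} on arbitrary Zariski dense subsets (theorem 4.5 there), nor the
results of \cite{BG2} on groups with disconnected closure.

Section \ref{dense} gives a criterion for density and section \ref{dyn} a
criterion for freeness. Section \ref{cons} is the heart of the paper and
carries out the perturbation. The three theorems are deduced in section
\ref{proofs}. Only textbook facts about Lie groups and fields are assumed.

\begin{rem}
Two topologies will be in use. For elements and subsets of $G$ or $\Gamma$,
the words ``open'' and ``dense'' and the arrow $\to$ refer to the Lie group
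topology. Convergence of matrices over a local field $k$ is written $\tok$.
Our local fields are isomorphic to $\BC$ or to finite extensions of $\BQ_p$.
We write $[x,y]=xyx^{-1}y^{-1}$, and $P^\T$ is the transpose of $P$.
\end{rem}


\section{Generating dense subgroups from small elements}\label{dense}

The next statement is a variant of \cite[theorem 2.1]{BG}, which has its roots
in the work of Kuranishi \cite{K}. Normality is proved as in \cite{BG}. For the
rest we use Zassenhaus' shrinking commutators directly, in place of the
Kazhdan--Margulis theorem.

\begin{prop}[Density criterion]\label{crit}
Let $G$ be a connected real Lie group with Lie algebra $\mathfrak g$. There is
an identity neighborhood $\Omega$, the diffeomorphic image under $\exp$ of an
open ball about $0$, with the following property. Suppose that the logarithms
of $x_1,\dots,x_m\in\Omega$ generate $\mathfrak g$, and let $H$ be the closure
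of $\langle x_1,\dots,x_m\rangle$. Then the identity component $H^0$ is normal
in $G$ and $G/H^0$ is nilpotent. If $G$ is topologically perfect, then $H=G$.
\end{prop}

\begin{proof}
Fix a norm on $\mathfrak g$ and put $|x|=\|\log x\|$ for $x$ near $1$. The
commutator map is smooth and $[x,1]=[1,y]=1$, so $|[x,y]|=O(|x|\,|y|)$. Take
the ball so small that for all $x,y\in\Omega$
\begin{equation}\label{small}
[x,y]\in\Omega,\qquad |[x,y]|\le\tfrac12|y|,\qquad
\ad(\log x)=-\sum_{j\ge1}\frac{(1-\Ad x)^j}{j}.
\end{equation}
The Lie algebra $\mathfrak h$ of $H$ is invariant under each $\Ad x_i$, hence
under each $\ad(\log x_i)$. So it is an ideal, and $H^0$ is normal.

Suppose that $\mathfrak g/\mathfrak h$ is not nilpotent. Dividing repeatedly
by the center, we reach a quotient $\mathfrak q\ne0$ of
$\mathfrak g/\mathfrak h$ with trivial center. It is generated by the images
$Y_i$ of the $\log x_i$. The adjoint action induces a homomorphism
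$\alpha:G\to\Aut(\mathfrak q)$ which is trivial on $H^0$, and the series in
\eqref{small} expresses $\ad Y_i$ in terms of $\alpha(x_i)$. In particular
$\alpha(x_i)\ne1$ for some $i$; call this generator $c_0$. Moreover, if
$\alpha(c)$ commutes with every $\alpha(x_i)$, then
\[
\ad\big(\alpha(c)Y_i\big)=\alpha(c)\,(\ad Y_i)\,\alpha(c)^{-1}=\ad Y_i ,
\]
so $\alpha(c)$ fixes every $Y_i$ and $\alpha(c)=1$. We can therefore choose
indices $i_n$ one after another so that the elements $c_{n+1}=[x_{i_n},c_n]$
of $H$ all have non-trivial image under $\alpha$. But $c_n\to1$ by
\eqref{small}, so $c_n\in H^0$ for large $n$, a contradiction.

Finally, all terms of the derived series of a topologically perfect group are
dense. Such a group has no non-trivial solvable Hausdorff quotient, which gives
the last assertion.
\end{proof}

We include the usual proof of the following classical fact.

\begin{lem}[Kuranishi \cite{K}]\label{two}
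A real semisimple Lie algebra $\mathfrak g$ can be generated by two elements.
\end{lem}

\begin{proof}
A pair $(X,Y)$ generates if and only if some determinant formed from iterated
brackets of $X$ and $Y$ is non-zero. These determinants are real polynomials in
$(X,Y)$, so it suffices to find a generating pair in $\mathfrak g\otimes\BC$.
Take $X$ in a Cartan subalgebra so that the roots have distinct values at $X$,
and let $Y$ be a sum of non-zero root vectors, one for each root. By the
Vandermonde determinant, the span of the vectors $(\ad X)^jY$ contains all the
root spaces, and these generate $\mathfrak g\otimes\BC$.
\end{proof}


\section{Projective transformations, singular limits, ping-pong}\label{dyn}

Let $k$ be a local field. For a subspace $E\subset k^N$, let $[E]$ be the
corresponding subset of the compact space $\BP(k^N)$. Put
$I=\{\pm1,\dots,\pm m\}$. We use the classical ping-pong argument (cf.\
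\cite{T}) in the following form.

\begin{lem}[Ping-pong in the limit]\label{pp}
For $s\in I$ and $n\ge1$, let $g_{s,n}\in\GL_N(k)$ satisfy
$g_{-s,n}=g_{s,n}^{-1}$. Suppose that for each $s$ suitable scalar multiples of
the $g_{s,n}$ converge to a non-zero singular matrix $P_s$, and that
\[
\ker P_s\cap\im P_t=0\qquad\text{whenever }t\ne-s .
\]
Then $g_{1,n},\dots,g_{m,n}$ freely generate a free group for all large $n$.
\end{lem}

\begin{proof}
Since $k$ is infinite, some point $z\in\BP(k^N)$ lies outside all the proper
subspaces $[\ker P_s]$ and $[\im P_s]$. For each $t$, choose a compact
neighborhood $D_t$ of $[\im P_t]$ which misses $z$ and misses $[\ker P_s]$ for
all $s\ne-t$. The compact set
\[
C_s=\{z\}\cup\bigcup_{t\ne-s}D_t
\]
misses $[\ker P_s]$, so $P_s$ maps it into the interior of $D_s$. By
continuity and compactness, so does every matrix close enough to $P_s$. Thus
for large $n$ we have $g_{s,n}C_s\subset D_s$ for all $s$. For such $n$,
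induction on the length shows that a non-empty reduced word
$g_{s_1,n}\cdots g_{s_j,n}$ sends $z$ into $D_{s_1}$. In particular it
moves $z$.
\end{proof}


\section{Constructing ping-pong players in $\Gamma$}\label{cons}

In this section $G$ is a connected non-solvable real Lie group and $\Gamma$ is
a finitely generated dense subgroup. Recall that a real analytic function on
$G$ is either identically zero or non-zero on a dense open set.

The Lie algebra $\mathfrak g\otimes\BC$ has a non-abelian simple quotient
$\mathfrak s$, on which $G$ acts by automorphisms. In a basis of $\mathfrak s$
which is orthonormal for the Killing form $\kappa$, this action is a real
analytic homomorphism
\[
\rho:G\to\SO_N(\BC),\qquad\text{so that}\quad\rho(g^{-1})=\rho(g)^\T .
\]
The images $\bar X$ of the elements $X\in\mathfrak g$ span $\mathfrak s$ over
$\BC$. Hence an invariant complex subspace is an ideal, and $\rho$ is
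irreducible. Also, the function $\tr\rho$ is not constant. Indeed, the second
derivative of $u\mapsto\tr\rho(\exp uX)$ at $0$ is $\kappa(\bar X,\bar X)$,
which by polarization cannot vanish for all $X$.

\begin{lem}[Constructing the local field]\label{field}
There are a subfield $k\subset\BC$ containing the matrix entries of
$\rho(\Gamma)$, an absolute value $|\cdot|_k$ making $k$ a local field, and a
sequence $\gamma_n\to1$ in $\Gamma$ such that $\rho(\gamma_n)$ is unbounded in
$M_N(k)$.
\end{lem}

\begin{proof}
The entries of $\rho(\Gamma)$ generate a finitely generated field $K$. Recall
that any embedding of a finitely generated subfield of $\BC$ into $\BC$ or
$\overline{\BQ}_p$ extends to an isomorphism of $\BC$ onto that field, since
both are algebraically closed of transcendence degree $2^{\aleph_0}$.

\smallskip
\emph{Case 1: $\tr\rho(\gamma)$ is an algebraic integer for every
$\gamma\in\Gamma$.} Subfields of $K$ are finitely generated, so these traces
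generate a number field $K_0$. As $\tr\rho$ is analytic and not constant, there
is a sequence $\gamma_n\to1$ in $\Gamma$ with
$\tau_n=\tr\rho(\gamma_n)-N\ne0$. The product of the numbers $\sigma(\tau_n)$,
over all embeddings $\sigma:K_0\to\BC$, is a non-zero integer, while the factor
$\tau_n$ tends to $0$. So $\sigma(\tau_n)$ is unbounded for some $\sigma$.
Extend this $\sigma$ to an automorphism of $\BC$, and take $k=\BC$ with
$|z|_k=|\sigma(z)|$.

\smallskip
\emph{Case 2: some element of $\rho(\Gamma)$ has a trace $\tau$ which is not an
algebraic integer.} There are a prime $p$ and an embedding
$\sigma:\BQ(\tau)\to\overline{\BQ}_p$ with $|\sigma(\tau)|_p>1$. This is clear
if $\tau$ is transcendental. Otherwise, let $p$ divide the denominator of a
coefficient of its monic minimal polynomial, which then has a root of $p$-adic
absolute value greater than $1$. Extend $\sigma$ and use it to identify the
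field $\BC$ with $\overline{\BQ}_p$. The field $k$ generated by $\BQ_p$ and $K$
is a finite extension of $\BQ_p$, and $\tau$ lies outside its ring of integers
$\mathcal O$.

Suppose that the required sequence does not exist for this $k$. Then
$\rho(\Gamma\cap U)$ is bounded in $M_N(k)$ for some identity neighborhood $U$,
and so
\[
\Lambda=\{h:\ \rho(\gamma_n)\tok h\text{ for some sequence }\gamma_n\to1
\text{ in }\Gamma\}
\]
is a bounded subgroup of $\SO_N(k)$. (It is an instance of the discontinuity
group of a homomorphism, cf.\ \cite{Sh}.) The $\mathcal O$-module spanned by
$\Lambda\mathcal O^N$ is bounded and contains $\mathcal O^N$, so it is a
lattice. Its stabilizer $B$ is a conjugate of $\GL_N(\mathcal O)$, hence open,
and it contains $\Lambda$. If $\gamma_n\to1$, all accumulation points of the
bounded sequence $\rho(\gamma_n)$ lie in $\Lambda$, so $\rho(\gamma_n)\in B$
for large $n$. Thus the subgroup
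$\Delta=\{\gamma\in\Gamma:\rho(\gamma)\in B\}$ is open, and therefore closed,
in $\Gamma$. Its closure in $G$ is an open subgroup because $\Gamma$ is dense,
and so equals $G$ because $G$ is connected. Hence $\Delta=\Gamma$, which
contradicts $\tau\notin\mathcal O$.
\end{proof}

Fix such a field $k$ for the rest of the section.

\begin{lem}[Constructing a limit of least rank]\label{least}
There are a sequence $\gamma_n\to1$ in $\Gamma$, scalars
$\lambda_n\in k^\times$, a non-zero singular matrix $P\in M_N(k)$ and a dense
open set $V=V^{-1}\subset G$ such that
\[
\lambda_n\rho(\gamma_n)\tok P,\qquad \lambda_n\rho(\gamma_n^{-1})\tok P^\T ,
\]
and for every $g\in\Gamma\cap V$
\begin{equation}\label{rk}
\rank\big(P\rho(g)P^\T\big)=\rank\big(P^\T\rho(g)P\big)=\rank P .
\end{equation}
\end{lem}

\begin{proof}
Let $S\subset M_N(k)$ be the set of all limits of sequences
$\lambda_n\rho(\gamma_n)$, where $\lambda_n\in k^\times$ and $\gamma_n\to1$ in
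$\Gamma$. Take the matrices given by lemma \ref{field} and divide each by an
entry of largest absolute value. Along a subsequence the resulting matrices
have a non-zero limit and their determinants tend to $0$. So $S$ contains a
non-zero singular matrix.

Now choose a non-zero $P\in S$ of least rank, together with sequences
$\gamma_n$ and $\lambda_n$ defining it. Then $P$ is singular, and transposing
gives $\lambda_n\rho(\gamma_n^{-1})\tok P^\T$. For any $g\in\Gamma$ we have
$[\gamma_n^{\pm1},g]\to1$ and
\begin{align*}
\lambda_n^2\,\rho([\gamma_n,g])&\tok P\rho(g)P^\T\rho(g)^{-1},\\
\lambda_n^2\,\rho([\gamma_n^{-1},g])&\tok P^\T\rho(g)P\rho(g)^{-1}.
\end{align*}
Both limits lie in $S$ and have rank at most $\rank P$. By minimality,
\eqref{rk} holds whenever $g\in\Gamma$ belongs to
\[
V=\{g\in G:\ P\rho(g)P^\T\ne0\ \text{ and }\ P^\T\rho(g)P\ne0\}.
\]
Here $P$ is regarded as a fixed complex matrix, through the inclusion
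$k\subset\BC$, so both products are real analytic functions of $g\in G$.
Neither vanishes identically, since the $\rho(G)$-orbit of any non-zero vector
spans $\BC^N$. Hence $V$ is open and dense. Transposing the two products shows
that $V=V^{-1}$.
\end{proof}

We can now perturb any tuple to a free one.

\begin{thm}\label{perturb}
Let $G$ be a connected non-solvable real Lie group, $\Gamma$ a finitely
generated dense subgroup, and $a_1,\dots,a_m\in\Gamma$. Then every neighborhood
of $(a_1,\dots,a_m)$ in $G^m$ contains a tuple $(x_1,\dots,x_m)$, with
$x_i\in a_i[\Gamma,\Gamma]$, which freely generates a free group.
\end{thm}

\begin{proof}
Take $\gamma_n,\lambda_n,P,V$ from lemma \ref{least}, and put
$a_{-i}=a_i^{-1}$. Choose $b_1,\dots,b_m,b_{-1},\dots,b_{-m}\in\Gamma$, in this
order, so that $b_t\in b_sV$ whenever $s$ precedes $t$, and so that
$b_{-i}\in a_i^{-1}b_iV$ for $1\le i\le m$. At each step we only need a point
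of $\Gamma$ in a finite intersection of dense open sets. As $V=V^{-1}$, we get
\begin{equation}\label{generic}
b_s^{-1}a_sb_{-s}\in V\quad(s\in I),\qquad
b_s^{-1}b_t\in V\quad(s,t\in I,\ s\ne t).
\end{equation}
For $s\in I$ define
\[
x_{s,n}=\big(b_s\gamma_nb_s^{-1}\big)\;a_s\;
\big(b_{-s}\gamma_n^{-1}b_{-s}^{-1}\big).
\]
Then $x_{-s,n}=x_{s,n}^{-1}$, $x_{s,n}\in a_s[\Gamma,\Gamma]$ and
$x_{s,n}\to a_s$. On the other hand,
\[
\lambda_n^2\,\rho(x_{s,n})\tok
P_s:=\rho(b_s)\cdot P\rho(b_s^{-1}a_sb_{-s})P^\T\cdot\rho(b_{-s})^{-1}.
\]
By \eqref{rk} and the first condition in \eqref{generic}, $P_s$ has the same
rank as $P$. So it is non-zero and singular, and
\[
\im P_s=\rho(b_s)\im P,\qquad \ker P_s=\rho(b_{-s})\ker P^\T .
\]
Let $t\ne-s$. By \eqref{rk} and the second condition in \eqref{generic},
$P^\T\rho(b_{-s}^{-1}b_t)P$ has the same rank as $P$. This means that
$\ker P^\T\cap\rho(b_{-s}^{-1}b_t)\im P=0$, that is,
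$\ker P_s\cap\im P_t=0$. By lemma \ref{pp}, for all large $n$ the matrices
$\rho(x_{1,n}),\dots,\rho(x_{m,n})$ satisfy no non-trivial relation, and then
neither do $x_{1,n},\dots,x_{m,n}$.
\end{proof}


\section{Proofs of the three theorems}\label{proofs}

Let $\Omega$ be as in proposition \ref{crit}, and let $W_m\subset\Omega^m$ be
the set of $m$-tuples whose logarithms generate $\mathfrak g$. This set is
open. It is non-empty if $\mathfrak g$ can be generated by $m$ elements, since
generators can be rescaled.

\begin{proof}[\bf Proof of theorem \ref{th1}]
The group $G$ is perfect and non-solvable. By lemma \ref{two} the open set
$W_2$ is non-empty, and by proposition \ref{crit} every pair in it generates a
dense subgroup. Pick $(a_1,a_2)\in W_2\cap\Gamma^2$. Theorem \ref{perturb},
applied to the finitely generated dense subgroup $\langle a_1,a_2\rangle$,
gives a pair in $W_2\cap\Gamma^2$ which freely generates a free group. This
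group is dense.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{th2}]
All terms of the derived series of $G$ are dense, so $G$ is not solvable. The
set $W_l$ is non-empty by hypothesis, and the preceding proof applies with
$W_l$ in place of $W_2$.
\end{proof}

For the last theorem we need a well-known property of nilpotent groups.

\begin{lem}\label{nilp}
If $D$ is a subgroup of a nilpotent Lie group $Q$ and $D[Q,Q]$ is dense in $Q$,
then $D$ is dense in $Q$.
\end{lem}

\begin{proof}
We use induction on the nilpotency class, the abelian case being trivial. Let
$Z$ be the center of $Q$. The induction hypothesis for $Q/Z$ shows that $DZ$ is
dense in $Q$. Hence $[D,D]=[DZ,DZ]$ is dense in $[Q,Q]$, and the closure of $D$
contains $D[Q,Q]$.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{th3}]
Let $A=G/\overline{[G,G]}$. Choose $a_1,\dots,a_d\in\Gamma\cap\Omega$ whose
logarithms form a basis of $\mathfrak g$. The exponential map of $A$ is a
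surjective homomorphism, so the quotient of $A$ by the closed subgroup
generated by the images of the $a_i$ is a compact torus, of dimension at most
$d$. We treat this torus as in \cite{BG}. If it is non-trivial, the image of
$\Gamma$ in it is an infinite finitely generated abelian group, and so has an
element of infinite order. Dividing by the closed subgroup which this element
generates lowers the dimension, and after at most $d$ such steps the torus is
trivial. Thus there are $a_{d+1},\dots,a_{2d}\in\Gamma$, some possibly equal to
$1$, such that $\langle a_1,\dots,a_{2d}\rangle$ has dense image in $A$.

Theorem \ref{perturb} gives free generators $x_i\in a_i[\Gamma,\Gamma]$,
$1\le i\le2d$, with $(x_1,\dots,x_d)\in W_d$. The group $F$ which they generate
has the same dense image in $A$, so $F[G,G]$ is dense in $G$. By proposition
\ref{crit}, applied to $x_1,\dots,x_d$, the closure $\overline F$ contains a
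closed normal subgroup $H^0$ of $G$ with $G/H^0$ nilpotent. By lemma
\ref{nilp} the image of $F$ in $G/H^0$ is dense. Therefore $\overline F=G$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{AMS} Abels, H., Margulis, G. A., Soifer, G. A., Semigroups containing
proximal linear maps, \textit{Israel J. Math.} \textbf{91} (1995), 1--30.

\bibitem{Bass} Bass, H., Groups of integral representation type,
\textit{Pacific J. Math.} \textbf{86} (1980), 15--51.

\bibitem{BQ} Benoist, Y., Quint, J.-F., \textit{Random Walks on Reductive
Groups}, Springer, 2016.

\bibitem{BG} Breuillard, E., Gelander, T., On dense free subgroups of Lie
groups, \textit{J. Algebra} \textbf{261} (2003), 448--467; arXiv:math/0206236.

\bibitem{BG2} Breuillard, E., Gelander, T., A topological Tits alternative,
\textit{Ann. of Math.} \textbf{166} (2007), 427--474; arXiv:math/0403043.

\bibitem{BG3} Breuillard, E., Gelander, T., On dense free subgroups of Lie
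groups --- revisited, arXiv:2605.20568 (2026).

\bibitem{CG} Carri\`ere, Y., Ghys, \'E., Relations d'\'equivalence moyennables
sur les groupes de Lie, \textit{C. R. Acad. Sci. Paris} \textbf{300} (1985),
677--680.

\bibitem{GM} Goldsheid, I. Ya., Margulis, G. A., Lyapunov indices of a product
of random matrices, \textit{Russian Math. Surveys} \textbf{44} (1989), no. 5,
11--71.

\bibitem{K} Kuranishi, M., On everywhere dense imbedding of free groups in Lie
groups, \textit{Nagoya Math. J.} \textbf{2} (1951), 63--71.

\bibitem{Sh} Shtern, A. I., A version of van der Waerden's theorem and a proof
of Mishchenko's conjecture on homomorphisms of locally compact groups,
\textit{Izv. Math.} \textbf{72} (2008), 169--205.

\bibitem{T} Tits, J., Free subgroups in linear groups, \textit{J. Algebra}
\textbf{20} (1972), 250--270.

\bibitem{W} Wright, A., The Tits alternative: an elementary exposition,
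arXiv:0910.1807 (2009).

\bibitem{Zim} Zimmer, R. J., Amenable actions and dense subgroups of Lie
groups, \textit{J. Funct. Anal.} \textbf{72} (1987), 58--64.

\end{thebibliography}
\end{document}
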